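\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}

\title{EFX Allocations Exist on Large, Nearly Linear Multi-Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of indivisible goods is \emph{envy-free up to any good} (EFX) if no agent prefers a proper subset of another agent's bundle to her own bundle. Afshinmehr, Ashuri, Mahmoudkhan, Mehlhorn, and Shahrezaei proved that complete EFX allocations exist for cancelable valuations on multi-graphs, where each good matters to at most two agents.

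We allow each good to matter to $r$ agents, for any fixed $r$. A multi-hypergraph is \emph{linear} if any two distinct hyperedges share at most one agent. Every multi-graph is linear. We prove that every linear multi-hypergraph of rank at most $r$ with at least $n_0(r)$ agents has a complete EFX allocation. The valuations may be arbitrary monotone functions, and each hyperedge may carry arbitrarily many goods. The result survives when a small constant fraction of the agents lie in hyperedges that violate linearity. For $r\ge3$, some lower bound on the number of agents is necessary.

With no linearity assumption at all, we prove that every instance of rank at most $r$ with at least $n_0(r)$ agents has a complete EF1 allocation in which all but $r-1$ agents satisfy EFX.
\end{abstract}

\section{Introduction}

When goods cannot be divided, some envy may be unavoidable, and one asks how small it can be made. Envy-freeness up to one good (EF1) asks that any envy disappear after the removal of a suitable good from the envied bundle. It can always be achieved~\cite{LMMS04,B11}. Envy-freeness up to any good (EFX)~\cite{CKMPSW19} asks the same for every good of that bundle. Under monotone valuations, complete EFX allocations exist for two agents~\cite{PR20}, but they can fail to exist for every $n\ge3$~\cite{AMM26}. For additive valuations and an arbitrary number of agents, the question is open.

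Christodoulou, Fiat, Koutsoupias, and Sgouritsa~\cite{CFKS23} proposed to restrict who cares about which good. Agents are vertices, goods are edges, and a good matters only to its endpoints. They proved existence on simple graphs. Afshinmehr, Ashuri, Mahmoudkhan, Mehlhorn, and Shahrezaei~\cite{AAMMS26} proved existence on all multi-graphs for cancelable valuations, with a polynomial-time algorithm.

Much less is known once a good matters to three or more agents, so that edges become hyperedges. The closest exact result is due to Lianeas, Sgouritsa, and Sotiriou~\cite{LSS26}. They prove existence for monotone valuations on hypergraphs of girth at least four. They also allow parallel goods, provided that for some agent every incident hyperedge $e$ carries at most $|e|-2$ goods. Girth at least three is the same as linearity, and here the literature offers relaxations. With one good per hyperedge, there are EF2X allocations for monotone valuations and $\frac{\sqrt2}{2}$-EFX allocations for subadditive ones~\cite{KSS24,KLSS26}. With two goods per hyperedge, there are EF3X allocations and $\frac23$-EFX allocations for additive valuations~\cite{KLSS26}.

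\subsection{Our Contributions}

Our main result (Theorem~\ref{thm:main}) extends exact EFX existence from multi-graphs to linear multi-hypergraphs of every fixed rank $r$, once the number of agents exceeds a threshold that depends only on $r$. It holds for all monotone valuations and puts no bound on multiplicities, on degrees, or on the number of distinct values. Linearity may also fail arbitrarily among $\varepsilon n$ of the agents, where $\varepsilon=\varepsilon(r)>0$.

A threshold is unavoidable for $r\ge3$. The counterexample of~\cite{AMM26} with $r$ agents is an instance on a single hyperedge, and such an instance is linear.

One would like to remove linearity altogether. We neither prove nor refute that statement. Theorem~\ref{thm:general} shows that it holds up to $r-1$ agents: every instance of rank $r$ with enough agents has a complete allocation in which at most $r-1$ agents violate EFX, and those agents satisfy EF1.

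Our proofs maximize potential functions, and we claim no polynomial running time. For $r=2$, the theorem of~\cite{AAMMS26} remains stronger in this respect and in covering small $n$.

\subsection{Technical Overview}

As in~\cite{CFKS23,AAMMS26}, we complete a partial allocation by \emph{dumping} the remaining goods on non-envied agents. Cut-and-choose is no longer available inside a hyperedge. Indeed, the goods of one hyperedge may have no EFX allocation among its members.

\paragraph{Phase One: Constructing Atoms.}
We run the minimal-envied-subset procedure of~\cite{CKMS21} with $k$ copies of every agent. This gives each agent $k$ disjoint bundles, called \emph{atoms}. Like the unit bundles of~\cite{AAMM25,AAMMS26}, they are fixed in advance. Most atoms are not in use at any given time, so most agents can be moved to a \emph{worse} bundle without violating EFX. We also color the agents and let each atom involve at most $r$ colors. This allows us to dump goods so that only a small set of \emph{special} agents can object.

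\paragraph{Phase Two: Finding a Flower.}
We maximize the total value of the special agents. Suppose that many non-envied agents could give up their atoms and still be served. Then we dump on them, since an objection by a special agent would contradict maximality. Otherwise, many non-envied agents hold single goods. If dumping on these agents fails as well, linearity forces a rigid structure, which we call a \emph{flower}. In a flower, almost every agent holds one good from a hyperedge through a common center.

\paragraph{Phase Three: Completing the Allocation.}
There are two main cases. If many hyperedges of the flower have an agent with a better bundle available, we use another maximality argument. If none has, the few agents outside the flower absorb almost all the goods of the center, and the rest is dumped on the flower.

\subsection{Further Related Work}

For monotone valuations on multi-graphs, existence was shown under girth or degree conditions in~\cite{SS25} and for triangle-free multi-graphs in~\cite{AAMM25}. For general monotone instances, EFX can be achieved by leaving at most $n-1$ goods unallocated~\cite{CKMS21}, and $n-2$ suffice~\cite{M24}. Our Lemma~\ref{lem:cycle} is a version of the argument of~\cite{CKMS21}. We also use the envy-cycle rotation of~\cite{LMMS04} and a sunflower argument in the style of~\cite{ER60}. Keeping an agent non-envied by letting her choose last is the starting point of~\cite{LSS26}.

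\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n$ agents and a finite set $M$ of goods. Each agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$.

\paragraph{Multi-Hypergraph Instances.}
Each good $g$ has a \emph{support} $e(g)\subseteq N$. Agent $i$ \emph{sees} $g$ if $i\in e(g)$, and $E_i$ is the set of goods she sees. We require $v_i(S)=v_i(S\cap E_i)$ for all $S$. The distinct supports are the \emph{hyperedges}, and $M_e$ is the set of goods with support $e$. The \emph{rank} is the largest size of a hyperedge.

A hyperedge is \emph{regular} if it shares at most one agent with every other hyperedge. An agent is \emph{regular} if all hyperedges containing her are regular. Thus the instance is linear exactly when all agents are regular. Regularity is used through the following fact.
\begin{enumerate}[(R)]
\item If two distinct agents lie in a regular hyperedge $e$, then the goods that both see are exactly those of $M_e$.
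\end{enumerate}

\paragraph{Allocations and Envy.}
An \emph{allocation} $\X$ gives pairwise disjoint bundles $X_i$ to the agents. It is \emph{complete} if it allocates every good. Agent $i$ \emph{envies} a set $S$ if $v_i(S)>v_i(X_i)$, and \emph{strongly envies} $S$ if she envies a proper subset of it. The allocation is EFX if nobody strongly envies a bundle. It is EF1 if every envy disappears after removing some good from the envied bundle. The \emph{envy graph} has an arc from $i$ to $j$ if $i$ envies $X_j$. \emph{Rotating} a cycle of this graph gives each agent on it the bundle of her successor.

\paragraph{Levels.}
Given \emph{levels} $\lambda_i\ge v_i(\emptyset)$, a set $S$ is \emph{cold} for $i$ if $v_i(S)\le\lambda_i$, and \emph{hot} for $i$ otherwise. It is \emph{safe} for $i$ if all its proper subsets are cold for $i$. When no agent is named, ``cold'' and ``safe'' refer to all agents. Unless stated otherwise, the levels of an allocation are $\lambda_i=v_i(X_i)$. The next facts are immediate, and we often use them without reference.

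\begin{observation}\label{obs:basic}
\begin{enumerate}[(a)]
\item If a set is hot for some member of $C\subseteq N$, then an inclusion-minimal subset with this property is safe for all members of $C$.
\item A set that is both hot and safe for $i$ is contained in $E_i$.
\item If $v_i(X_i)\ge\lambda_i$ for all $i$, and every bundle is safe for all agents other than its holder, then $\X$ is EFX.
\item A set of two goods, each of which is cold, is safe.
\end{enumerate}
\end{observation}

\begin{lemma}[after \cite{CKMS21}]\label{lem:cycle}
Let $\X$ be an EFX allocation with an acyclic envy graph. Let $U$ be a set of unallocated goods, and let $C\ne\emptyset$ contain every agent who sees a good of $U$. At the levels of $\X$, one of the following holds.
\begin{enumerate}[(i)]
\item All but fewer than $|C|$ goods of $U$ can be added to the bundles of at most $|C|$ non-envied agents so that these bundles stay cold.
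\item There is an allocation in which every agent keeps her bundle or receives a safe set that is hot for her. Each such set is either a bundle of $\X$ or a subset of $X_s\cup U$ for a non-envied agent $s$. Sets of the second kind go to members of $C$, and at least one occurs.
\end{enumerate}
\end{lemma}
\begin{proof}
For each envied agent, fix one agent who envies her as her parent. This gives a forest whose roots are the non-envied agents. Let $\sigma(i)$ be the root above $i$. Add goods of $U$ one at a time to the bundles of the roots in $\sigma(C)$, as long as these bundles stay cold. Call the resulting bundles $B_s$. If fewer than $|C|$ goods remain, (i) holds.

Otherwise, choose distinct remaining goods $g_s$ for $s\in\sigma(C)$. Let $Z_s$ be a minimal subset of $B_s\cup\{g_s\}$ that is hot for somebody, say for $c(s)$. Then $Z_s$ is safe and contains $g_s$. Hence $c(s)$ sees $g_s$, and so $c(s)\in C$. The map $s\mapsto\sigma(c(s))$ has a cycle. For each $s$ on this cycle, give $Z_s$ to $c(s)$, and let every other agent on the tree path from $\sigma(c(s))$ to $c(s)$ take her successor's bundle. These paths lie in different trees, and every root on the cycle gives up her bundle. So the new bundles are disjoint, and (ii) holds.
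\end{proof}

\paragraph{Constants.}
Fix $r\ge2$ and assume that the rank is at most $r$. Choose positive constants
\[
\delta,\quad 1/k,\quad 1/\Delta,\quad \rho,\quad \gamma,\quad 1/K,\quad \varepsilon,\quad 1/n_0
\]
in this order, each sufficiently small in terms of $r$ and its predecessors. Here $k,\Delta,K,n_0$ are integers. Put $\eta=\gamma/(8r)$ and $\ell=\lceil 12k/\gamma\rceil$, and assume $n\ge n_0$.

\paragraph{Atoms and Pieces.}
Color the agents with $K$ colors, using each color at most $2n/K$ times. The \emph{type} of a good is the set of colors in its support. There are at most $(K+1)^r$ types. A set of goods is \emph{uniform} if all its goods have the same type. The \emph{colors} of a uniform set are the at most $r$ colors in that type. The empty set has no colors.

\begin{lemma}\label{lem:atoms}
There are pairwise disjoint uniform sets $A_{i,1},\dots,A_{i,k}\subseteq E_i$ for $i\in N$, possibly empty, with the following properties at the levels $\beta_i=\min_j v_i(A_{i,j})$. Every $A_{i,j}$ is safe, and the remaining goods of any one type form a cold set.
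\end{lemma}
\begin{proof}
Start with empty sets. While the remaining goods of some type are hot for somebody, take a minimal subset $Z$ of them that is hot for somebody, say for $i$. Replace a least valuable set of $i$ by $Z$. The set $Z$ is uniform, safe, and contained in $E_i$. No level decreases, so safe sets stay safe. The sum $\sum_{i,j}v_i(A_{i,j})$ increases, so the process ends.
\end{proof}

The $A_{i,j}$ are the \emph{atoms}, and $i$ \emph{owns} $A_{i,j}$. Atoms are distinguished by their indices, even when they are empty. Agent $i$ \emph{accepts} an atom if she owns it or values it above $\beta_i$. A \emph{block} is either an atom or the set of remaining goods of one type. We have:
\begin{enumerate}[label=(A\arabic*)]
\item An atom accepted by $i$ lies in $E_i$ and is worth at least $\beta_i$ to her. At most $r$ agents accept any one atom.
\item If $S$ lies in a block and $v_i(S)>\beta_i$, then $S$ is an atom that $i$ accepts.
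\end{enumerate}

Split every atom with at least two goods into two nonempty parts. These parts and all other nonempty blocks are the \emph{pieces}. They are uniform, they partition $M$, and there are at most $2kn+(K+1)^r\le3kn$ of them. By (A2), a subset of a piece can be worth more than $\beta_i$ to $i$ only if it is a \emph{singleton atom}, that is, an atom with exactly one good.

\paragraph{Special Agents.}
A color is \emph{popular} if it is a color of at least $\eta n$ pieces. A \emph{hub} is an agent who sees at least $\eta n$ singleton atoms. There are at most $3kr/\eta$ popular colors and at most $kr/\eta$ hubs, and every hub has a popular color.

Let $I$ be a set of at most $\varepsilon n$ agents. It is the set of irregular agents in Theorem~\ref{thm:main}, and it is empty in Theorem~\ref{thm:general}. The set $\Theta$ of \emph{special} agents consists of:
\begin{itemize}
\item the agents in $I$ and the agents of popular colors;
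\item for each pair of hubs who see a common good, the support of one such good.
\end{itemize}
All other agents are \emph{ordinary}. Since $|\Theta|\le\varepsilon n+6krn/(\eta K)+r(kr/\eta)^2$, our choice of constants gives
\begin{equation}\label{eq:theta}
r(k+\ell+1)\,|\Theta|\le\gamma n.
\end{equation}

\section{Existence of EFX Allocations on Multi-Hypergraph Instances}\label{sec:main}

We first describe the structure to which the proof reduces. Fix an agent $a$. The \emph{petals} at $a$ are the nonempty sets $P=e\setminus\{a\}$, where $e$ is a regular hyperedge containing $a$. We write $M_P=M_e$. These petals are pairwise disjoint. Each agent other than $a$ who lies in none of them forms a petal $P$ by herself, with $M_P=\emptyset$. By (R), the goods seen by both $a$ and a regular member of $P$ are those of $M_P$. The same holds for the goods seen by two distinct members of $P$.

\begin{definition}[Flower]
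A \emph{flower} with center $a$ consists of a family of petals at $a$, all of whose members are ordinary and regular, together with distinct goods $f_x\in M_P$ for the members $x$ of each such petal $P$. These members are the \emph{petal agents}, and their levels are $v_x(f_x)$. The other agents, including $a$, form the \emph{core} $C$. The other goods form the set $G$. We require:
\begin{enumerate}[label=(F\arabic*)]
\item when each petal agent $x$ holds $f_x$, no petal contains an envy cycle;
\item for every piece $p$, the set $p\cap G$ is cold for every petal agent.
\end{enumerate}
\end{definition}

A \emph{witness} is a set $W\subseteq G$ that is hot for some petal agent and lies in $M_e\cup M_{e'}$ for some hyperedges $e,e'$. It \emph{touches} a petal of the flower if a member of that petal sees one of its goods. A witness touches at most $2r$ petals. An inclusion-minimal witness is safe for all petal agents, and it has at least two goods by (F2).

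A petal agent does not see the goods $f_x$ of other petals. Hence deleting petals from a flower leaves a flower. By Observation~\ref{obs:basic}(b), every minimal witness of the smaller flower is a witness of the original one.

\begin{definition}[Main Cases]
We distinguish two kinds of flowers.
\begin{itemize}
\item \textbf{Main Case A:} There are at least $12\max(|C|,\gamma n)$ minimal witnesses, no two of which touch the same petal.
\item \textbf{Main Case B:} There is no witness, and $|C|\le n/(8r)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
For every $r\ge2$ there are $\varepsilon>0$ and $n_0$ with the following property. Every multi-hypergraph instance with monotone valuations, rank at most $r$, and $n\ge n_0$ agents, at most $\varepsilon n$ of whom are irregular, has a complete EFX allocation. In particular, this holds for every linear instance of rank at most $r$ with $n\ge n_0$ agents.
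\end{theorem}
\begin{proof}
By Lemma~\ref{lem:flower}, either a complete EFX allocation exists or there is a flower with $|C|\le5r^3\delta n$. In the latter case, repeat the following step $2r$ times. Take a maximal family of minimal witnesses, no two of which touch the same petal. If it has at least $12\max(|C|,\gamma n)$ members, we are in Main Case A, and Lemma~\ref{lem:A} finishes the proof. Otherwise, delete all petals touched by the family. This multiplies $\max(|C|,\gamma n)$ by at most $1+12\cdot2r\cdot r\le25r^2$.

After $2r$ steps, $|C|\le(25r^2)^{2r}\cdot5r^3\delta n\le n/(8r)$. Suppose that the final flower has a witness, and let $W$ be a minimal one. At each step, $W$ was a witness and so contained a minimal witness. By maximality of the family, $W$ touches a petal deleted in that step. It also touches a surviving petal. Thus $W$ touches $2r+1$ petals, which is impossible. So we are in Main Case B, and Lemma~\ref{lem:B} finishes the proof.
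\end{proof}

\begin{theorem}\label{thm:general}
For every $r\ge2$ there is $n_0$ with the following property. Every multi-hypergraph instance with monotone valuations, rank at most $r$, and $n\ge n_0$ agents has a complete EF1 allocation in which at most $r-1$ agents strongly envy anybody.
\end{theorem}

\paragraph{Structure of the Paper.}
Section~\ref{sec:dump} makes no use of regularity and ends with the proof of Theorem~\ref{thm:general}. Section~\ref{sec:flower} constructs the flower. Sections~\ref{sec:A} and~\ref{sec:B} treat the two main cases.

\section{Dumping Lemmas}\label{sec:dump}

We begin with two combinatorial tools. The first groups the pieces. The second keeps dumped goods away from agents who see the recipient's own good.

\begin{lemma}\label{lem:boxes}
Suppose that there are at least $\gamma n$ boxes and that each piece is barred from at most $\gamma n/4$ of them. Then every piece can be put in a box from which it is not barred, so that each box gets at most $\ell$ pieces and no ordinary agent sees goods of two pieces in one box.
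\end{lemma}
\begin{proof}
Place the pieces one at a time, never putting together two that share an unpopular color. At most $3kn/\ell\le\gamma n/4$ boxes are full. At most $r\eta n=\gamma n/8$ boxes contain a piece that shares an unpopular color with the current one. So an allowed box remains. Ordinary agents have unpopular colors, which gives the last claim.
\end{proof}

Suppose that some agents $t$ each hold a single good $f_t\in E_t$. A \emph{team with kernel $H$} is a set of $r+1$ such agents whose supports $e(f_t)$ contain $H$ and are pairwise disjoint outside $H$. To \emph{spread} a set $J$ of goods on the team, give each $g\in J$ to a member $t$ for whom $e(g)$ is disjoint from $e(f_t)\setminus H$. Such a member exists because $|e(g)|\le r$. Afterwards, no agent outside $H$ sees both $f_t$ and a good added to $f_t$.

\begin{lemma}\label{lem:teams}
Let $D$ be a set of at least $\rho n$ agents $t$, each holding a single good $f_t\in E_t$. Then $D$ contains at least $3\gamma n$ disjoint teams with a common kernel $H$, where $|H|\le r-1$. Moreover, $H\subseteq e(f_t)$ for at least $|D|/(4r^2)^{|H|}$ agents $t\in D$.
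\end{lemma}
\begin{proof}
Take a largest set $H$ with the last property. The empty set qualifies. Let $D'=\{t\in D:H\subseteq e(f_t)\}$. Then $|H|\le r$ and $|D'|\ge\rho n/(4r^2)^r>4r$. If $|H|=r$, then $D'\subseteq H$, which is impossible.

By maximality, an agent outside $H$ sees $f_t$ for fewer than $|D'|/(4r^2)$ agents $t\in D'$. So the at most $r$ members of an unfinished team exclude at most $|D'|/4+r<|D'|/2$ candidates. We can therefore form teams greedily until half of $D'$ is used. This gives at least $|D'|/(2r+2)\ge3\gamma n$ teams.
\end{proof}

Next, we define the allocations over which we maximize.

\begin{definition}[State]
A \emph{state} is an allocation in which every agent holds an atom she accepts, except that a special agent $i$ may instead hold a \emph{mixed bundle}. This is a set $Z$ with $v_i(Z)\ge\beta_i$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item $Z$ is safe for all special agents and cold for all ordinary agents;
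\item for every ordinary agent $x$, the set $Z\cap E_x$ lies in one block;
\item $Z$ meets at most $\ell+1$ atoms owned by ordinary agents.
\end{enumerate}
An atom is \emph{damaged} if it meets a mixed bundle, and \emph{free} if it is neither held nor damaged. A state is
\begin{itemize}
\item \emph{optimal} if it maximizes $\sum_{i\in\Theta}v_i(X_i)$ among all states;
\item \emph{stable} if nobody envies a free atom;
\item \emph{tidy} if no ordinary agent envies a free singleton atom.
\end{itemize}
\end{definition}

Every state is EFX, since its levels are at least the $\beta_i$. Stable states are tidy.

\begin{observation}\label{obs:state}
\begin{enumerate}[(a)]
\item If an agent trades her bundle for a free atom that she envies, the result is a state. Consequently, a stable optimal state exists.
\item If an ordinary agent $x$ accepts no damaged atom, then she values every mixed bundle at most $\beta_x$. So moving her to another accepted atom cannot violate (S1).
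\item In a tidy state, the unallocated goods of any one piece are cold for all ordinary agents.
\end{enumerate}
\end{observation}
\begin{proof}
An envied atom is accepted, and raising a level preserves (S1). A state exists because every agent can take an atom she owns. Starting from an optimal state and trading as long as possible proves (a). Part (b) follows from (S2) and (A2), and part (c) from (A2).
\end{proof}

An agent is \emph{ready} in a state if she is ordinary, accepts at most $\Delta$ atoms, accepts no damaged atom, and owns at least two free atoms. At most $(k+\ell+1)|\Theta|$ atoms are damaged. By \eqref{eq:theta}, at most $\gamma n$ agents accept a damaged atom, and at most $2n$ atoms are not free. So the number of agents who are not ready is at most
\begin{equation}\label{eq:ready}
|\Theta|+\frac{krn}{\Delta}+\gamma n+\frac{2n}{k-1}\le\delta n.
\end{equation}
A set of agents is \emph{independent} if no atom is accepted by two of them. By greedy selection, any set of ready agents has an independent subset containing at least a $1/(r\Delta)$ fraction of it.

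The following lemma is the main dumping tool. The state $\Y$ shows how an agent can be served if a special agent claims her bundle.

\begin{lemma}\label{lem:exchange}
Let $\X$ be a tidy optimal state and $\Y$ a stable optimal state, in which the special agents have the same holdings. Suppose that at least $\gamma n$ ordinary agents $t$ have the following property: $X_t$ is free in $\Y$, and no ordinary agent envies $X_t$ in $\X$. Then a complete EFX allocation exists.
\end{lemma}
\begin{proof}
Let $D$ be the set of these agents. For $t\in D$, define a path $\pi_t=(t_0,\dots,t_q)$ as follows. Start with $t_0=t$. Let $t_{j+1}$ be the agent who holds the atom $Y_{t_j}$ in $\X$, and stop when nobody holds it. All these agents are ordinary. Each agent has at most one predecessor under this rule, and members of $D$ have none. So the paths are finite and pairwise disjoint.

\emph{Dumping phase.} Take one box for each $t\in D$. Bar a piece from box $t$ in either of two situations:
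\begin{itemize}
\item it shares an unpopular color with $X_t$;
\item it lies in an atom accepted by an agent of $\pi_t$.
\end{itemize}
Each piece is barred from at most $r\eta n+r\le\gamma n/4$ boxes. Apply Lemma~\ref{lem:boxes}. Let $B_t$ consist of $X_t$ and those goods in box $t$ that are unallocated in $\X$.

\emph{Correctness.} For an ordinary agent $x$, the set $B_t\cap E_x$ lies in $X_t$ or in the unallocated part of one piece. So $B_t$ is cold for all ordinary agents at the levels of $\X$. If every $B_t$ is also cold for all special agents, then giving $B_t$ to $t$ for each $t\in D$ yields a complete EFX allocation.

Otherwise, for some $t$, take a minimal $Z\subseteq B_t$ that is hot for a special agent, say for $i$. Modify $\X$ by giving $Z$ to $i$ and giving every agent of $\pi_t$ her atom in $\Y$. The bundles are disjoint: $X_t$ has been given up, and the last atom $Y_{t_q}$ is free in $\X$ and was barred from box $t$.

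We claim that the result is a state. Every ordinary agent has her level from $\X$ or from $\Y$, so the old mixed bundles stay cold for her. The set $Z$ satisfies (S2) and (S3). It is safe for the special agents and cold for the ordinary agents off $\pi_t$. For $x$ on $\pi_t$, there are two possibilities. If $Z\cap E_x\subseteq X_t$, then $Z$ is cold for $x$ because $\Y$ is stable. Otherwise, $Z\cap E_x$ lies in a piece that belongs to no atom accepted by $x$, and it is cold for her by (A2). This proves the claim. Agent $i$ has gained and no special agent has lost, which contradicts optimality.
\end{proof}

\begin{corollary}\label{cor:single}
Let $\Y$ be a stable optimal state, and let $D$ be an independent set of at least $\gamma n$ ordinary agents. Suppose that each of them owns a free atom, accepts no damaged atom, and holds an atom that is not a singleton. Then a complete EFX allocation exists.
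\end{corollary}
\begin{proof}
Move each $t\in D$ to her favorite atom among those that she accepts and that are free in $\Y$. By independence and Observation~\ref{obs:state}(b), this gives an optimal state $\X$. No singleton atom has been given up, so $\X$ is tidy. Agents outside $D$ do not envy $X_t$ because $\Y$ is stable. The other members of $D$ do not accept it. So Lemma~\ref{lem:exchange} applies.
\end{proof}

A \emph{host} in a state is a non-envied ordinary agent who holds a singleton atom. We denote the good of host $t$ by $f_t$.

\begin{lemma}\label{lem:hosts}
Either a complete EFX allocation exists, or some stable optimal state has at least $n/(4r\Delta)$ hosts.
\end{lemma}
\begin{proof}
Start from a stable optimal state. By \eqref{eq:ready}, there is an independent set $D$ of at least $n/(2r\Delta)$ ready agents. Take their atoms away. Let the other agents trade for free atoms that they envy, as long as possible. Atoms that were free initially are never taken. Then give each $t\in D$ her favorite free atom among those she accepts.

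The result $\Y$ is a stable state. No special agent has lost. So $\Y$ is optimal, and no special agent has traded. An agent $t\in D$ is not envied from outside $D$, because trading had ended. By independence, she is not envied from inside $D$. She still owns a free atom and accepts no damaged atom. If at least $\gamma n$ members of $D$ hold atoms that are not singletons, Corollary~\ref{cor:single} applies. Otherwise, there are at least $|D|-\gamma n\ge n/(4r\Delta)$ hosts.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\X$ be a tidy optimal state. Then every unallocated good is cold. Moreover, given at least $\gamma n$ disjoint teams of hosts with kernel $H$, any set $U$ of unallocated goods can be divided into sets $J_t$, one for each team member $t$, such that:
\begin{itemize}
\item $J_t$ is cold;
\item $\{f_t\}\cup J_t$ is cold for every agent outside $H$, and for every agent who sees no good of $U$.
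\end{itemize}
\end{lemma}
\begin{proof}
Let $J$ be a set of unallocated goods from at most $\ell$ pieces, such that no ordinary agent sees goods of two of these pieces. By Observation~\ref{obs:state}(c), $J$ is cold for the ordinary agents. Suppose that it is hot for a special agent. Then a minimal subset that is hot for some special agent could be given to that agent as a mixed bundle, contradicting optimality. So $J$ is cold. This covers single goods in particular.

Now apply Lemma~\ref{lem:boxes} with one box per team and nothing barred. Spread the goods of $U$ in each box on its team. Both $f_t$ and $J_t$ are cold, and each agent named in the statement sees goods of at most one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $I=\emptyset$. By Lemma~\ref{lem:hosts}, we may assume that there is a stable optimal state with at least $n/(4r\Delta)\ge\rho n$ hosts. Lemma~\ref{lem:teams} gives teams with a kernel $H$ of size at most $r-1$. Dump all unallocated goods on them using Lemma~\ref{lem:spread}. Unchanged bundles stay safe. Enlarged bundles are cold for all agents outside $H$, and they become cold for everybody after removing $f_t$.
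\end{proof}

\section{Creating a Flower}\label{sec:flower}

From now on, $I$ is the set of irregular agents, so ordinary agents are regular. This has two consequences.
\begin{enumerate}[label=(H\arabic*)]
\item Two distinct agents both see $f_t$ for at most $r$ hosts $t$. Indeed, by (R), these goods have a common support, which contains their holders. Hence a kernel obtained by applying Lemma~\ref{lem:teams} to hosts has at most one member. Such a member sees at least $3\gamma n$ singleton atoms, so she is a hub.
\item A good seen by two distinct hubs is seen only by special agents. If the common goods of the two hubs have one support, that support was put in $\Theta$. Otherwise, all their supports are irregular and lie in $I$.
\end{enumerate}

\begin{lemma}\label{lem:two}
Let $\X$ be a tidy optimal state and $a$ an agent. Suppose that $a$ sees the goods of at least $\rho n$ hosts and does not see the goods of at least $\rho n$ other hosts. Then a complete EFX allocation exists.
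\end{lemma}
\begin{proof}
Rotate envy cycles until none is left. Ordinary agents never envy mixed bundles, so we still have a tidy optimal state. The hosts keep their goods and stay non-envied.

Note that $a$ is a hub. Apply Lemma~\ref{lem:teams} to each of the two sets of hosts. By (H1), the first family of teams has kernel $\emptyset$ or $\{a\}$. The second has kernel $\emptyset$ or $\{a'\}$ for a hub $a'\ne a$.

Let $U$ be the set of unallocated goods seen only by special agents, and apply Lemma~\ref{lem:cycle} with $C=\Theta$. We claim that outcome (ii) would be a state. An atom that changes hands is accepted by its new holder, and a mixed bundle can only pass to a special agent. Consider a new set $Z\subseteq X_s\cup U$. For ordinary $x$ we have $Z\cap E_x\subseteq X_s$, and $X_s$ is cold. Also, every atom that meets $U$ is owned by a special agent. So $Z$ satisfies (S1)--(S3). Outcome (ii) would thus contradict optimality, and outcome (i) holds.

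\emph{Dumping phase.} Add goods of $U$ as in (i), and discard the at most $|\Theta|$ teams that contain a recipient. Give each of the fewer than $|\Theta|$ remaining goods of $U$ to a different host from the remaining teams, and discard those teams too. Each such host now has two cold goods, so her bundle is safe. Since $|\Theta|\le\gamma n$, at least $\gamma n$ teams remain in each family.

Using Lemma~\ref{lem:spread} for the state $\X$, dump the remaining goods that $a$ does not see on the first family. Dump the remaining goods that $a$ sees on the second family. By (H2), $a'$ sees none of these. So all bundles enlarged in this last step are cold, and the allocation is complete and EFX.
\end{proof}

\begin{lemma}\label{lem:flower}
Either a complete EFX allocation exists, or there is a flower with $|C|\le5r^3\delta n$.
\end{lemma}
\begin{proof}
Assume that no complete EFX allocation exists. Let $\Y$ be the state from Lemma~\ref{lem:hosts}, and apply Lemma~\ref{lem:teams} to its hosts. If the kernel were empty, Lemma~\ref{lem:spread} would give a complete EFX allocation. By (H1), the kernel is therefore a single agent $a$. She sees the goods of at least $n/(16r^3\Delta)$ hosts.

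Call a petal $P$ at $a$ \emph{closed} if each of its members is ordinary and holds, in $\Y$, a single good of $M_P$. We first show that at most $3\delta n$ petals are not closed. Suppose otherwise.

\paragraph{Choosing petals.}
By \eqref{eq:ready}, at most $\delta n$ petals contain an agent who is not ready. By Corollary~\ref{cor:single}, at most $r\Delta\gamma n\le\delta n$ ready agents hold an atom that is not a singleton. So at least $\delta n$ non-closed petals consist of ready agents holding singleton atoms. Each of these petals shares an accepted atom with at most $r^2\Delta$ others. Hence we can choose $\lceil2\rho n\rceil$ of them so that no atom is accepted in two chosen petals. Let $D$ be their union, so that $|D|\le3r\rho n$.

A member of a chosen petal $P$ is an \emph{insider} if her good lies in $M_P$, and an \emph{outsider} otherwise. Every chosen petal has an outsider.

\paragraph{Updating the state.}
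Take away the atoms of all outsiders. Let the agents outside $D$ trade for free atoms that they envy, as long as possible. Call an atom \emph{old} if it is free in $\Y$. Call it \emph{released} if it is held in $\Y$ and is now free.

Old atoms are never taken in a trade. So at any moment we could obtain a state by giving each outsider an old atom that she owns. By optimality, no special agent trades. A singleton atom in $M_P$ can be held only by $a$ or by a member of $P$, and $a$ is special. Hence, for a chosen petal $P$, no released singleton lies in $M_P$.

When trading has ended, let the \emph{menu} of a chosen petal $P$ consist of the old atoms, the released singleton atoms, and the atoms of the insiders of $P$. Assign distinct atoms of the menu to the members of $P$, subject to two conditions:
\begin{itemize}
\item each member accepts her atom;
\item each insider gets her atom from $\Y$ or a strictly better one.
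\end{itemize}
This is possible because outsiders own old atoms. Among such assignments, choose one of maximum total value. Different chosen petals use different atoms. By Observation~\ref{obs:state}(b), we obtain an optimal state $\X$ with the same special holdings as $\Y$.

The state $\X$ is tidy. Indeed, a free singleton atom is old, released, or the former atom of an insider. Ordinary agents outside $D$ do not envy the first two kinds and do not see the third. If a member of a chosen petal envied such an atom, it would be on her petal's menu, contradicting maximality.

\paragraph{Two outcomes for a chosen petal $P$.}
Suppose first that some $t\in P$ holds a released singleton. Its good is not in $M_P$, so neither $a$ nor another member of $P$ sees it. Agents outside $D$ do not envy it, because trading had ended. Agents of other chosen petals do not accept it. Thus $t$ is a host whose good $a$ does not see.

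Suppose instead that no member of $P$ holds a released singleton. Since $\Y$ is stable, no insider holds an old atom. So the insiders of $P$ hold exactly the insiders' atoms, and all outsiders of $P$ hold old atoms. By maximality, there is no envy cycle among these outsiders. Let $t$ be one of them whom none of the others envies. The insiders and the agents outside $D$ are at least as well off as in $\Y$, so they do not envy $X_t$. Agents of other chosen petals do not accept it. Thus $t$ has the property required in Lemma~\ref{lem:exchange}.

By that lemma, the second outcome occurs for fewer than $\gamma n$ petals. Hence $\X$ has at least $\rho n$ hosts whose goods $a$ does not see.

\paragraph{Many of the original hosts survive.}
Throughout the trading, the number of released atoms equals the number of outsiders. If a host of $\Y$ trades, nobody envies her former atom, so it stays released. Thus at most $|D|$ hosts of $\Y$ trade.

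Now consider a host of $\Y$ outside $D$ who does not trade and whose good $a$ sees. This good is seen only by $a$ and by the host's own petal, and none of these agents has lost value. So she is still a host in $\X$. There are at least $n/(16r^3\Delta)-2|D|\ge\rho n$ such hosts. Lemma~\ref{lem:two} now gives a complete EFX allocation, a contradiction. So at most $3\delta n$ petals are not closed.

\paragraph{The flower.}
Return to $\Y$. Let $C'$ be the set of agents outside the closed petals, so that $|C'|\le3r\delta n+1$. Discard every closed petal with a member who accepts an atom held by an agent of $C'$. At most $r|C'|$ petals are discarded. In the remaining closed petals, rotate envy cycles until (F1) holds. This defines the goods $f_x$ and lowers no level. The core has size at most $(1+r^2)|C'|\le5r^3\delta n$.

If (F2) failed for a petal agent $x$, then by (A2) she would envy a singleton atom contained in $G$. Consider where its good lies in $\Y$. It is not unallocated, because $\Y$ is stable. It is not in a mixed bundle, by (S1). It is not the atom of an agent of $C'$, because the petal of $x$ was not discarded. Finally, $x$ does not see the goods held in discarded petals. This exhausts the possibilities, so (F2) holds.
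\end{proof}

\section{Main Case A}\label{sec:A}

In the two main cases we no longer use states. The core agents start afresh, and the petal agents keep the levels $v_x(f_x)$.

\begin{lemma}\label{lem:A}
If there is a flower in Main Case A, then a complete EFX allocation exists.
\end{lemma}
\begin{proof}
Let $W_1,\dots,W_\nu$ be the given witnesses, where $\nu\ge12\max(|C|,\gamma n)$. Let $W_j$ be hot for agent $x_j$ of petal $P_j$. These petals are distinct. Since $W_j\subseteq E_{x_j}$ and no other $W_{j'}$ touches $P_j$, the witnesses are pairwise disjoint.

By (F1), there is an envy path inside $P_j$, possibly trivial, that ends at $x_j$ and starts at an agent $t_j$ whom no member of $P_j$ envies. Put $h_j=f_{t_j}$. This good is cold for all petal agents. To \emph{shift} $P_j$, give $W_j$ to $x_j$ and let every other agent on the path take her successor's good. This frees $h_j$ and makes nobody worse off.

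A \emph{configuration} gives disjoint bundles $Z_i\subseteq G\cup\{h_1,\dots,h_\nu\}$ to the core agents $i$, whose levels are then $v_i(Z_i)$. It must satisfy:
\begin{enumerate}[(i)]
\item every $Z_i$ is safe;
\item every $Z_i$ meets at most six of the sets $W_j\cup\{h_j\}$;
\item if a core agent holds $h_j$, then $W_j$ is safe and disjoint from all $Z_i$.
\end{enumerate}
Empty bundles form a configuration. Choose a configuration that maximizes $\sum_{i\in C}v_i(Z_i)$, and shift exactly those $P_j$ for which a core agent holds $h_j$. This gives an allocation in which all bundles are safe and every agent has at least her level.

Call $j$ \emph{intact} if no $Z_i$ meets $W_j\cup\{h_j\}$. At least $\nu-6|C|\ge\nu/2\ge\gamma n$ indices are intact. For intact $j$, the set $W_j$ is cold for the core. Otherwise, a core agent could take a minimal subset of $W_j$ that is hot for some core agent, and this would improve the configuration.

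\paragraph{Dumping Phase.}
Take one box for each intact index.
\begin{enumerate}
\item Split each $W_j$ whose petal is not shifted into two nonempty \emph{halves}. Put them in two different boxes, neither of which is box $j$, with at most five halves per box. This can be done greedily, since at most $2\nu/5$ boxes are full and $2\nu/5+2<\nu/2$.
\item Bar a piece from box $j$ if some petal agent whose color is a color of the piece sees $h_j$ or a good of a half in that box. A petal agent sees at most one $h_j$, and she sees goods of at most one of the witnesses. So each piece is barred from at most $3r\cdot2n/K\le\gamma n/4$ boxes. Place the pieces by Lemma~\ref{lem:boxes}.
\end{enumerate}
For intact $j$, let $B_j$ consist of $h_j$, the unallocated goods of the halves in box $j$, and those unallocated goods of the pieces in box $j$ that lie outside $W_1\cup\dots\cup W_\nu$. Every unallocated good lies in exactly one $B_j$.

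\paragraph{Correctness of Dumping Phase.}
What a petal agent sees of $B_j$ lies in $\{h_j\}$, in one half, or in the intersection of $G$ with one piece. The good $h_j$ is cold for her. A half is cold for her because the witnesses are minimal. The last set is cold for her by (F2). So $B_j$ is cold for all petal agents.

Suppose that $B_j$ is hot for a core agent. Take a minimal $Z\subseteq B_j$ that is hot for some core agent $i$, and replace $Z_i$ by $Z$. Conditions (i) and (ii) hold. Condition (iii) holds for $j$, because $W_j$ is safe and is disjoint from $Z$ and from all old core bundles. It continues to hold for the shifted petals, because their witnesses are allocated and hence disjoint from $Z$. This contradicts maximality.

So every $B_j$ is cold. Giving $B_j$ to $t_j$ for all intact $j$ yields a complete EFX allocation.
\end{proof}

\section{Main Case B}\label{sec:B}

\begin{lemma}\label{lem:B}
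If there is a flower in Main Case B, then a complete EFX allocation exists.
\end{lemma}
\begin{proof}
Let $f^*$ be a favorite good of the center $a$ among the goods $f_x$, and delete its petal from the flower. There is still no witness. We now have $|C|\le n/(4r)$, and at least $n/(2r)$ petals remain.

For a petal agent $x$ and a core agent $i$, fact (R) shows that $E_x\cap(E_i\cup E_a)$ involves at most two hyperedges. Since there is no witness,
\begin{equation}\label{eq:poor}
G\cap(E_i\cup E_a)\text{ is cold for all petal agents, for every }i\in C.
\end{equation}

Consider the allocations $(Z_i)_{i\in C}$ that are EFX among the core agents and satisfy $Z_i\subseteq G\cap E_i$ and $v_a(Z_a)\ge v_a(f^*)$. Giving $f^*$ to $a$ and nothing to the others is one of them. Choose one of maximum total value, and let the core agents have its levels.

By Observation~\ref{obs:basic}(b), giving core agents disjoint subsets of $G$ that are hot for them and safe for the core keeps us within this class. So maximality has three consequences:
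\begin{itemize}
\item the envy graph of the core is acyclic;
\item the set $R$ of unallocated goods of $G$ is cold for the core;
\item when Lemma~\ref{lem:cycle} is applied to the core agents alone with $U=R\cap E_a$, outcome (i) holds.
\end{itemize}

\paragraph{Dumping Phase.}
By (F1), each petal has a member $t$ whom no other member envies. Choose one such \emph{representative} per petal. Agent $a$ does not envy $f_t$, and no other agent outside the petal sees it. So $f_t$ is cold.
\begin{enumerate}
\item Add all but fewer than $|C|$ goods of $R\cap E_a$ to core bundles, as in Lemma~\ref{lem:cycle}(i).
\item Give each remaining good of $R\cap E_a$ to a different representative.
\item At least $n/(4r)$ representatives remain. Any $r+1$ of them form a team with kernel $\{a\}$, so we can form at least $\gamma n$ disjoint teams. Apply Lemma~\ref{lem:boxes} with one box per team and nothing barred. Spread the goods of $R\setminus E_a$ in each box on its team.
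\end{enumerate}
All other petal agents keep their single goods. The allocation is now complete.

\paragraph{Correctness of Dumping Phase.}
The core bundles are safe for the core. They are cold for the petal agents by \eqref{eq:poor}.

Every good of $R$ is cold for the core, and it is cold for the petal agents by (F2). So each bundle formed in Step 2 consists of two cold goods and is safe.

In Step 3, the goods spread on one team form a subset of $R$, so they are cold for the core. A petal agent sees goods of at most one piece among them, so they are cold for her by (F2). No agent sees both $f_t$ and a good added to it. For $a$ this holds because she sees no added good, and for the other agents it holds by the definition of spreading. So these bundles are cold.

All remaining bundles are single goods. Hence the allocation is EFX.
\end{proof}

\section{Conclusion}

For every fixed rank, complete EFX allocations exist on nearly linear multi-hypergraphs with sufficiently many agents, whatever the multiplicities and the monotone valuations. This holds even if no hyperedge, taken alone, has an EFX allocation.

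The main open question is whether bounded rank and many agents suffice without linearity. Equivalently, can the $r-1$ exceptional agents in Theorem~\ref{thm:general} be removed? Our argument needs the hyperedges through the center to be disjoint elsewhere. When they overlap in a long chain, an update in one hyperedge can force an update in the next, and we cannot confine the updates to a small core.

It would also be interesting to find the true size of $n_0(r)$. Our constants are very large, whereas the counterexample of~\cite{AMM26} shows only that $n_0(r)>r$ for $r\ge3$. A further question is whether the allocations of Theorem~\ref{thm:main} can be computed in polynomial time for cancelable valuations, as they can on multi-graphs.

\begin{thebibliography}{99}
\small

\bibitem{AAMMS26}
M.~Afshinmehr, A.~Ashuri, P.~Mahmoudkhan, K.~Mehlhorn, and A.~M. Shahrezaei.
EFX allocations exist on multi-graphs. arXiv:2606.18665, 2026.

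\bibitem{AAMM25}
M.~Afshinmehr et al.
EFX allocations exist on triangle-free multi-graphs. Preprint, 2025.

\bibitem{AMM26}
H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and C.~Weidenbach.
EFX need not exist. arXiv:2604.18216, 2026.

\bibitem{B11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 2011.

\bibitem{CKMPSW19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 2019.

\bibitem{CKMS21}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa.
A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 2021.

\bibitem{CFKS23}
G.~Christodoulou, A.~Fiat, E.~Koutsoupias, and A.~Sgouritsa.
Fair allocation in graphs. In \emph{EC}, 2023.

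\bibitem{ER60}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets. \emph{Journal of the London Mathematical Society}, 1960.

\bibitem{KLSS26}
I.~Kakatelis, T.~Lianeas, A.~Sgouritsa, and M.~M. Sotiriou.
Almost EFX in hypergraphs. arXiv:2606.26948, 2026.

\bibitem{KSS24}
A.~Kaviani, M.~Seddighin, and A.~M. Shahrezaei.
Almost envy-free allocation of indivisible goods: A tale of two valuations. arXiv:2407.05139, 2024.

\bibitem{LSS26}
T.~Lianeas, A.~Sgouritsa, and M.~M. Sotiriou.
EFX allocation in (multi)hypergraphs. arXiv:2608.03171, 2026.

\bibitem{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem{M24}
R.~Mahara.
Extension of additive valuations to general valuations on the existence of EFX. \emph{Mathematics of Operations Research}, 2024.

\bibitem{PR20}
B.~Plaut and T.~Roughgarden.
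Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 2020.

\bibitem{SS25}
A.~Sgouritsa and M.~M. Sotiriou.
On the existence of EFX allocations in multigraphs. arXiv:2502.09777, 2025.

\end{thebibliography}
\end{document}
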